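# Zero-dimensional subspaces and continuous images of Eberlein compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the two problems left open in Marciszewski's paper *On two problems concerning Eberlein compacta*. If $\mathfrak b>\omega_1$, every nonmetrizable Eberlein compactum has a nonmetrizable closed zero-dimensional subspace. Under $\mathsf{MA}_{\omega_1}$ the same holds for Corson compacta. For uniform Eberlein compacta the statement is equivalent to $\mathrm{non}(\mathcal M)>\omega_1$. In the Laver model, every Eberlein compactum has a closed zero-dimensional subspace of the same weight. Finally, every continuous image of a closed subspace of $\sigma_n(\Gamma)$ embeds into some $\sigma_{2^n-1}(\Lambda)$, and $2^n-1$ is optimal.

## 1. Introduction

All spaces are Hausdorff. A compact space is *Eberlein* (*uniform Eberlein*) if it is homeomorphic to a weakly compact subset of a Banach (Hilbert) space. It is *Corson* if it embeds into some
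$$\Sigma(\Gamma)=\{x\in\mathbb R^\Gamma:\operatorname{supp}x\text{ is countable}\}.$$
By the Amir–Lindenstrauss theorem, the Eberlein compacta are, up to homeomorphism, the compact subsets of the spaces $c_0(\Gamma)\subseteq\Sigma(\Gamma)$ with the pointwise topology.

Let $\sigma_n(\Gamma)\subseteq 2^\Gamma$ be the space of subsets of $\Gamma$ of size at most $n$. Let $\mathcal{EC}_n$ be the class of compacta that embed into some $\sigma_n(\Gamma)$.

### Previous results

Koszmider [Ko] constructed in ZFC a nonmetrizable compactum whose closed zero-dimensional subspaces are all metrizable. Plebanek [Pl] obtained a Corson example from $\mathrm{cof}(\mathcal N)=\omega_1$. Aguilar asked whether every Eberlein compactum has a closed zero-dimensional subspace of the same weight [Ma, Problem 4.1]. The best results we know of are the following.

* A Luzin set yields a nonmetrizable uniform Eberlein compactum with no nonmetrizable closed zero-dimensional subspace. Generalized Luzin sets yield examples of larger weight [Ma, Example 4.7].
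* If $\mathfrak b>\omega_n$, where $n\ge1$, every Corson compactum $K$ of weight **greater than** $\omega_1$ has a closed zero-dimensional subspace of weight $\min(w(K),\omega_n)$ [Ma, Theorem 4.13].
* If $\mathfrak b>\omega_1$, every nonmetrizable compact subspace of a $\sigma$-product of metrizable compacta has a nonmetrizable closed zero-dimensional subspace. This is due to Marciszewski, Plebanek and Zakrzewski [MPZ, Theorem 5.10], who leave the case of all Eberlein compacta open.

Problem 4.17 of [Ma] asks whether a positive answer for Eberlein compacta of weight $\omega_1$ is consistent at all.

Marciszewski also proved that there is a least integer $k(n)$ such that all continuous images of members of $\mathcal{EC}_n$ lie in $\mathcal{EC}_{k(n)}$, and that $k(1)=1$ and $k(2)=3$. Problem 3.8 of [Ma] asks for a formula, and records Plebanek's estimate $k(n)\le(2^n-1)k(n-1)+1$.

### New results

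**Theorem A.** *Let $\kappa$ be uncountable and let $K$ be a compactum of weight at least $\kappa$. Then $K$ has a closed zero-dimensional subspace of weight $\kappa$ in each of the following cases:*

* (a) *$K$ is uniform Eberlein and $\kappa<\mathrm{non}(\mathcal M)$;*
* (b) *$K$ is Eberlein, and $\kappa<\mathfrak b$ or $\operatorname{cf}\kappa>\mathfrak d$;*
* (c) *$K$ is Corson and $\mathsf{MA}_\kappa$ holds.*

The case $\kappa=\omega_1$ solves [Ma, Problem 4.17] and the question from [MPZ]. Proposition 3.5 shows that $\mathfrak b>\omega_1$ does not suffice for Corson compacta.

For $f,g\in\omega^\omega$, say that $f$ *avoids* $g$ if $f(n)\ne g(n)$ for all $n$. Consider the following principle.

> $E(\lambda,\kappa)$: for every family $(f_\alpha)_{\alpha<\lambda}$ in $\omega^\omega$ there is $g\in\omega^\omega$ such that $f_\alpha$ avoids $g$ for at least $\kappa$ indices $\alpha$.

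**Theorem B.** *For uncountable cardinals $\kappa\le\lambda$ the following are equivalent:*

* (i) *$E(\lambda,\kappa)$;*
* (ii) *every uniform Eberlein compactum of weight at least $\lambda$ has a closed zero-dimensional subspace of weight $\kappa$;*
* (iii) *every uniform Eberlein compactum of weight $\lambda$ has a closed weakly infinite-dimensional subspace of weight at least $\kappa$.*

*If $\lambda=\omega_n$ with $2\le n<\omega$, they are also equivalent to:*

* (iv) *every Corson compactum of weight at least $\lambda$ has a closed zero-dimensional subspace of weight $\kappa$.*

*The conditions hold if $\kappa<\mathrm{non}(\mathcal M)$ or $\operatorname{cf}\lambda>\mathrm{cov}(\mathcal M)$. For $\kappa=\lambda=\omega_1$, conditions* (i)–(iii) *are equivalent to $\mathrm{non}(\mathcal M)>\omega_1$.*

This gives the exact hypothesis for [Ma, Theorem 4.13]. In particular, $\mathfrak b$ can be replaced there by $\mathrm{non}(\mathcal M)$. It also gives a counterexample from $\mathrm{non}(\mathcal M)=\omega_1$, which is strictly weaker than the existence of a Luzin set [JS].

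**Theorem C.** *It is consistent with ZFC that every Eberlein compactum has a closed zero-dimensional subspace of the same weight.*

Together with [Ma], this shows that Aguilar's question, with no restriction on the weight, is independent of ZFC.

For infinite $\kappa$, let $k(n,\kappa)$ be the least $k$ such that every continuous image of weight at most $\kappa$ of a member of $\mathcal{EC}_n$ lies in $\mathcal{EC}_k$.

**Theorem D.** *For every $n\ge1$ we have $k(n)=2^n-1$. Moreover, $k(n,\kappa)=2^n-1$ if and only if $\kappa\ge\omega_{n-1}$. We have $k(n,\omega_1)=n(n+1)/2$, and for every $m<\omega$,*
$$\Big(\Big\lfloor \frac n{m+1}\Big\rfloor+1\Big)^{m+1}-1\ \le\ k(n,\omega_m)\ \le\ \sum_{j=1}^{m+1}\binom nj .$$

We do not determine the exact strength of the statement for all Eberlein compacta of weight $\omega_1$. By Theorems A and B, it follows from $\mathfrak b>\omega_1$ and implies $\mathrm{non}(\mathcal M)>\omega_1$.

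## 2. Preliminaries

We use the standard facts that $\mathfrak b\le\mathrm{non}(\mathcal M)$ and that $\mathsf{MA}_\kappa$ implies $\kappa<\mathfrak b$. We also use the Bartoszyński–Miller characterizations [BJ, Section 2.4]:

* $\mathrm{non}(\mathcal M)$ is the least size of a set $F\subseteq\omega^\omega$ such that every $g\in\omega^\omega$ agrees infinitely often with some $f\in F$;
* $\mathrm{cov}(\mathcal M)$ is the least size of a set $G\subseteq\omega^\omega$ such that every $f\in\omega^\omega$ is eventually different from some $g\in G$.

If $f$ is eventually different from $g$, it avoids one of the countably many finite modifications of $g$. Hence:

**(N)** If $F\subseteq\omega^\omega$ and $|F|<\mathrm{non}(\mathcal M)$, there is a countable $G$ such that each $f\in F$ avoids some $g\in G$.

**(C)** There is $G$ of size $\mathrm{cov}(\mathcal M)$ such that each $f\in\omega^\omega$ avoids some $g\in G$.

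For $X\subseteq\Sigma(\Gamma)$, put $S(X)=\bigcup_{x\in X}\operatorname{supp}x$. The space $X$ embeds into $\mathbb R^{S(X)}$, and $S(D)=S(X)$ for every dense $D\subseteq X$. Therefore
$$w(X)+\omega=|S(X)|+\omega. \tag{1}$$
In particular, countable subsets of a Corson compactum have metrizable closure, so Corson compacta are sequentially compact.

Let $K\subseteq\Sigma(\Gamma)$ be compact. Given a family $(x_\alpha)_{\alpha<\lambda}$ in $K$ and $I\subseteq\lambda$, write
$$L_I=\overline{\{x_\alpha:\alpha\in I\}}.$$
Call $I$ *good* if $L_I$ is zero-dimensional. We count the empty space as zero-dimensional, so subsets of good sets are good.

Call the family *marked* if there are pairwise distinct coordinates $\gamma_\alpha\in\operatorname{supp}x_\alpha$. By (1), if $\lambda$ is uncountable, every subspace of $K$ of weight at least $\lambda$ contains a marked family of length $\lambda$. For a marked family,
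$$w(L_I)=|I|\qquad\text{for every uncountable } I. \tag{2}$$
Thus our task is to find large good sets.

For $x\in c_0(\Gamma)$, define $h_x\in\omega^\omega$ by
$$h_x(k)=|\{\gamma:|x(\gamma)|\ge 1/(k+1)\}|.$$
Call $X\subseteq c_0(\Gamma)$ *uniform* if there is $h\in\omega^\omega$ with $h_x\le h$ everywhere for all $x\in X$. Bounded subsets of $\ell_2(\Gamma)$ are uniform. So every uniform Eberlein compactum is homeomorphic to a uniform set.

A *rescaling* multiplies each coordinate of $\mathbb R^\Gamma$ by a positive constant. It is a homeomorphism that preserves supports. Every compact subset of $\mathbb R^\Gamma$ can be rescaled into $[-1,1]^\Gamma$.

## 3. Proof of Theorem A

The basic idea is to confine all values of many points to a single closed nowhere dense subset of $\mathbb R$. This requires no information on how their supports intersect.

**Lemma 3.1.** *Let $K\subseteq\Sigma(\Gamma)$ be compact and let $X\subseteq K$ be uniform. There are functions $f_x\in\omega^\omega$, $x\in X$, such that for every $g\in\omega^\omega$ the set*
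$$X_g=\{x\in X:f_x\text{ avoids }g\}$$
*has zero-dimensional closure.*

*Proof.* Let $J_n$, $n<\omega$, list the nonempty open intervals with rational endpoints whose closures omit $0$. Since $X$ is uniform, there are integers $d_n\ge1$ such that each $x\in X$ takes at most $d_n$ values in $J_n$. Choose points $t_{x,n,j}\in J_n$, $j<d_n$, that include all these values. Choose also pairwise disjoint nonempty open intervals
$$J_{n,a}\subseteq J_n\qquad(a\in\omega^{d_n}).$$

Identify $\omega$ with $\{(n,j):n<\omega,\ j<d_n\}$. Put $f_x(n,j)=a(j)$ if $t_{x,n,j}\in J_{n,a}$, and $f_x(n,j)=0$ if there is no such $a$.

Given $g$, let $a_n=(g(n,j))_{j<d_n}$. If $x\in X$ takes a value in $J_{n,a_n}$, that value is some $t_{x,n,j}$, and then $f_x(n,j)=g(n,j)$. Hence every member of $X_g$ takes all its values in
$$N=\mathbb R\setminus\bigcup_nJ_{n,a_n}.$$
The set $N$ is closed and contains no nondegenerate interval. So $\overline{X_g}$ lies in the zero-dimensional space $N^\Gamma$. ∎

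**Corollary 3.2.** *Let $K\subseteq\Sigma(\Gamma)$ be compact and let $X\subseteq K\cap c_0(\Gamma)$.*

* (a) *If $X$ is uniform and $|X|<\mathrm{non}(\mathcal M)$, then $X$ is a countable union of sets with zero-dimensional closure.*
* (b) *The same conclusion holds for arbitrary $X$ with $|X|<\mathfrak b$.*
* (c) *In all cases, $X$ is a union of at most $\mathfrak d$ sets with zero-dimensional closure.*

*Proof.* Part (a) follows from Lemma 3.1 and (N).

For (b), take $h$ eventually dominating every $h_x$, $x\in X$. Each $h_x$ is everywhere below a finite modification of $h$. So $X$ is a countable union of uniform sets, and (a) applies to each of them.

For (c), take $D\subseteq\omega^\omega$ of size $\mathfrak d$ such that every function is everywhere strictly below a member of $D$. The uniform sets $\{x\in X:h_x\le h\}$, $h\in D$, cover $X$. Each uniform set $Y$ is covered by the sets $Y_g$, $g\in D$, of Lemma 3.1. ∎

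The next lemma reduces the Corson case to Corollary 3.2. The chain condition is proved by an ultrafilter argument of the kind used for specializing Aronszajn trees.

**Lemma 3.3.** *Assume $\mathsf{MA}_\kappa$. Let $K$ be Corson compact and let $X\subseteq K$ have size at most $\kappa$. Then some embedding of $K$ into some $\Sigma(\Gamma)$ maps $X$ into $c_0(\Gamma)$.*

*Proof.* Start with a copy of $K$ in a $\Sigma$-product, with all values in $[-1,1]$. Replace each coordinate $x(\gamma)$ by the countably many functions
$$\max(\pm x(\gamma)-1/m,\,0),\qquad m\ge1.$$
The new functions separate points. The closure of the cozero set of each lies in the cozero set of the coordinate it came from. We may therefore assume that $K\subseteq\Sigma(\Gamma)\cap[0,1]^\Gamma$ and that each point of $K$ belongs to
$$C_\gamma=\overline{\{x\in K:x(\gamma)\ne0\}}$$
for only countably many $\gamma$.

*Claim. Let $F_\xi\subseteq K$ and $G_\xi\subseteq\Gamma$, $\xi<\omega_1$, be finite, with the $G_\xi$ pairwise disjoint. Then there are $\xi<\eta$ with $S(F_\xi)\cap G_\eta=S(F_\eta)\cap G_\xi=\emptyset$.*

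Each $S(F_\xi)$ meets only countably many $G_\eta$. Passing to an uncountable subfamily, we may assume that $S(F_\xi)\cap G_\eta=\emptyset$ whenever $\xi<\eta$, and that $F_\xi=\{x_\xi^j:j<r\}$ for a fixed $r$.

Suppose the claim fails. Then for all $\xi<\eta$ there are $j<r$ and $\gamma\in G_\xi$ with $x_\eta^j\in C_\gamma$. Let $\mathcal U$ be an ultrafilter on $\omega_1$ containing all co-countable sets, and put $y^j=\lim_{\eta\to\mathcal U}x_\eta^j\in K$. For each $\xi$, one pair $(j,\gamma)\in r\times G_\xi$ works for $\mathcal U$-many $\eta$, so $y^j\in C_\gamma$. Hence some $y^j$ lies in $C_\gamma$ for uncountably many $\gamma$. This contradiction proves the claim.

Let $\mathbb P$ consist of the pairs $(a,s)$, where $a$ is a finite partial function from $X$ to $\omega\setminus\{0\}$, $s$ is a finite partial function from $S(X)$ to $\omega$, and
$$|\operatorname{supp}x\cap s^{-1}(n)|\le a(x)\qquad(x\in\operatorname{dom}a,\ n<\omega).$$
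Order $\mathbb P$ by extension.

To see that $\mathbb P$ is ccc, take conditions $(a_\xi,s_\xi)$, $\xi<\omega_1$. We may assume that both families of domains are $\Delta$-systems and that the functions agree on the roots. Let $G$ be the root of the sets $\operatorname{dom}s_\xi$. Apply the claim to $F_\xi=\operatorname{dom}a_\xi$ and $G_\xi=\operatorname{dom}s_\xi\setminus G$. For the resulting $\xi,\eta$ and every $x\in F_\xi$,
$$\operatorname{supp}x\cap\operatorname{dom}(s_\xi\cup s_\eta)\subseteq\operatorname{dom}s_\xi,$$
and the same holds with $\xi,\eta$ interchanged. So $(a_\xi\cup a_\eta,\,s_\xi\cup s_\eta)$ is a condition.

A new point $x$ can be added to $\operatorname{dom}a$ with value $|\operatorname{dom}s|+1$. A new coordinate can be added to $\operatorname{dom}s$ with a value outside $\operatorname{ran}s$. Meeting these at most $\kappa$ dense sets, we obtain $s:S(X)\to\omega$ that is finite-to-one on the support of each $x\in X$. Dividing each coordinate $\gamma\in S(X)$ by $s(\gamma)+1$ maps $X$ into $c_0(\Gamma)$. ∎

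The following lemma is needed only for cardinals of countable cofinality.

**Lemma 3.4.** *Let $K\subseteq\Sigma(\Gamma)$ be compact and let $(x_\alpha)$ be a family in $K\cap c_0(\Gamma)$. Suppose there are good sets $I_n$ whose sizes $\kappa_n$ form a strictly increasing sequence of regular uncountable cardinals. Then there is a good set of size $\sup_n\kappa_n$.*

*Proof.* For $\alpha\in I_n$ let $D^n_\alpha=\{\gamma:|x_\alpha(\gamma)|\ge1/(n+1)\}$. Shrink $I_n$, keeping its size, so that these finite sets form a $\Delta$-system with root $R_n$, and
$$|x_\alpha(\gamma)-x_\beta(\gamma)|\le 1/(n+1)\qquad(\gamma\in R_n;\ \alpha,\beta\in I_n).$$
Let $P_n=\bigcup_{\alpha\in I_n}(D^n_\alpha\setminus R_n)$, so that $|P_n|\le\kappa_n$. By recursively discarding fewer than $\kappa_n$ indices from $I_n$, we can make the sets $P_n$ pairwise disjoint.

For $\gamma\notin P_n$, the set $\{x_\alpha(\gamma):\alpha\in I_n\}$ has diameter at most $2/(n+1)$. So for each fixed $\gamma$ these diameters tend to $0$.

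Pick $\alpha_n\in I_n$ and an infinite $M\subseteq\omega$ such that $(x_{\alpha_n})_{n\in M}$ converges to some $z$. Every neighbourhood of $z$ contains $L_{I_n}$ for all but finitely many $n\in M$. Hence $\{z\}\cup\bigcup_{n\in M}L_{I_n}$ is compact. It is zero-dimensional by the countable closed sum theorem. Thus $\bigcup_{n\in M}I_n$ is good. ∎

**Proof of Theorem A.** In each case we can arrange that $K\subseteq\Sigma(\Gamma)$ has a marked family $(x_\alpha)_{\alpha<\kappa}$ lying in $c_0(\Gamma)$, and that this family is uniform in case (a). For (a) and (b) this is immediate from Section 2. For (c), use (1) to choose a subspace $X$ of size and weight $\kappa$. Apply Lemma 3.3, and then choose the marked family inside $X$.

If $\operatorname{cf}\kappa>\mathfrak d$, Corollary 3.2(c) gives a good set of size $\kappa$.

In the remaining cases, Corollary 3.2(a) or (b) shows that $\kappa$ is a countable union of good sets. If $\operatorname{cf}\kappa>\omega$, one of them has size $\kappa$. If $\operatorname{cf}\kappa=\omega$, there are good sets of every regular uncountable size below $\kappa$, and Lemma 3.4 gives one of size $\kappa$.

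In all cases, (2) finishes the proof. ∎

We include the following standard type of tree example to show that the Eberlein and Corson cases differ.

**Proposition 3.5.** *If there is a Suslin tree, there is a nonmetrizable Corson compactum in which every nonmetrizable closed subspace contains an arc.*

*Proof.* Take a Suslin tree $T$ in which every node $t$ has countably infinitely many immediate successors. Label them bijectively as $t^q$, $q\in\mathbb Q\cap[1,2]$. For $v\in T$, define $x_v\in[0,2]^T$ by $x_v(t)=q$ if $t^q\le v$, and $x_v(t)=0$ if $t\not<v$. Let $K=\overline{\{x_v:v\in T\}}$.

Two properties pass from the points $x_v$ to every $x\in K$. First, $\operatorname{supp}x$ is a chain. Second, if $x(t)\ne0$, then $x$ agrees with $x_t$ strictly below $t$. So $K$ is Corson, and it is nonmetrizable because $S(K)=T$.

Let $L\subseteq K$ be closed and nonmetrizable. Then $S(L)$ is uncountable and downward closed. It contains all nodes above some $t$. Otherwise every element of $S(L)$ would lie below a minimal element of $T\setminus S(L)$; these form a countable antichain, so $S(L)$ would be countable.

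For each $q$, choose $y_q\in L$ with $y_q(t^q)\ne0$. Let $e_t$ be the unit vector at $t$. The vectors $y_q-x_t-qe_t$ are supported in the pairwise disjoint sets $\{v:v\ge t^q\}$. Taking limits along sequences of distinct rationals, we get $x_t+re_t\in L$ for every $r\in[1,2]$. ∎

A Suslin tree is consistent with $\mathfrak b>\omega_1$, because finite support iterations of Hechler forcing have the Knaster property and so preserve Suslin trees.

## 4. Proof of Theorem B

The first lemma is essentially the $\Delta$-system argument of [Ma, Lemmas 4.11 and 4.12].

**Lemma 4.1.** *Let $2\le n<\omega$ and let $(x_\alpha)_{\alpha<\omega_n}$ be a family in a compact $K\subseteq\Sigma(\Gamma)$. There is $I\subseteq\omega_n$ of size $\omega_n$ such that $\{x_\alpha:\alpha\in I\}$ is uniform after a rescaling.*

*Proof.* Assume $K\subseteq[-1,1]^\Gamma$. Identify the union of the sets $A_\alpha=\operatorname{supp}x_\alpha$ with a subset of $\omega_n$. Fodor's lemma, applied to the ordinals of cofinality $\omega_1$, gives a stationary set $I$ and $\delta<\omega_n$ with $A_\alpha\cap\alpha\subseteq\delta$ for $\alpha\in I$. Intersecting $I$ with a club, we may assume that $A_\alpha\subseteq\beta$ for $\alpha<\beta$ in $I$. Then the sets $A_\alpha\setminus\delta$, $\alpha\in I$, are pairwise disjoint.

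Since $|\delta|\le\omega_{n-1}$, the countable subsets of $\delta$ have a cofinal subfamily of size at most $\omega_{n-1}$. Shrinking $I$ but keeping its size, we find a countable $B$ that contains $A_\alpha\cap\delta$ for all $\alpha\in I$.

Choose $s:\Gamma\to\omega$ injective on $B$ and on each of the disjoint sets $A_\alpha\setminus B$, $\alpha\in I$. After dividing each coordinate $\gamma$ by $s(\gamma)+1$, we have $h_{x_\alpha}(k)\le2(k+1)$ for $\alpha\in I$. ∎

A *partition* between disjoint closed subsets $A,B$ of a compactum $Z$ is a closed set whose complement is a union of disjoint open sets $U\supseteq A$ and $V\supseteq B$. The space $Z$ is *weakly infinite-dimensional* if every sequence $(A_i,B_i)_{i<\omega}$ of disjoint closed pairs admits partitions with empty intersection. This property passes to closed subspaces, and zero-dimensional compacta have it.

Let $H=[-1,1]^\omega$ and $Q=H^\omega$, with projections $\pi_n:Q\to H$. The next lemma is a converse to Lemma 3.1. The connection between the Hilbert cube and infinitely equal functions is known from [BMRZ] and [Za].

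**Lemma 4.2.** *There are points $q_f\in Q$, $f\in\omega^\omega$, with the following property. For every weakly infinite-dimensional compact $Z\subseteq Q$ there is $g\in\omega^\omega$ such that $f$ avoids $g$ whenever $q_f\in Z$.*

*Proof.* Fix a compatible metric on $H$ and a uniformly dense sequence $(u_m)$ in $C(Q,H)$. The Hilbert cube $Q$ has the fixed point property. Let $q_f$ be a fixed point of the map $q\mapsto(u_{f(n)}(q))_{n<\omega}$. Thus
$$\pi_n(q_f)=u_{f(n)}(q_f)\qquad(n<\omega). \tag{3}$$

Fix $Z$ and $n$. Write $z_i$ for the $i$th coordinate of $\pi_n(z)$. By weak infinite-dimensionality, there are pairs of disjoint open subsets of $Z$,
$$U_i\supseteq\{z\in Z:z_i=1\},\qquad V_i\supseteq\{z\in Z:z_i=-1\},$$
with $Z=\bigcup_i(U_i\cup V_i)$. Since $Z$ is metrizable, there are continuous functions $v_i:Z\to\mathbb R$ that are negative on $U_i$ and positive on $V_i$. Define $u:Z\to H$ by
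$$u(z)_i=\max\big(-1,\min(1,z_i+v_i(z))\big).$$
If $z\in U_i$, then $z_i>-1$, so $u(z)_i<z_i$. Similarly, $u(z)_i>z_i$ if $z\in V_i$. Hence $u(z)\ne\pi_n(z)$ for all $z\in Z$.

Extend $u$ to $Q$ by Tietze's theorem. By compactness of $Z$, a sufficiently close approximation $u_{g(n)}$ also differs from $\pi_n$ at every point of $Z$. This defines $g$. If $f(n)=g(n)$ for some $n$, then (3) gives $q_f\notin Z$. ∎

The last ingredient is due to Guzmán [Gu], who answered a question of Miller. We include a short proof.

**Lemma 4.3.** *If $\mathrm{non}(\mathcal M)=\omega_1$, then $E(\omega_1,\omega_1)$ fails.*

*Proof.* Identify $\omega$ with $\omega^{(n+1)^2}$ in the $n$th coordinate. We get functions $w_\beta\in\prod_n\omega^{(n+1)^2}$, $\beta<\omega_1$, such that for every $g\in\omega^\omega$ some $\beta$ satisfies $w_\beta(n)=g\restriction(n+1)^2$ for infinitely many $n$.

For $\omega\le\alpha<\omega_1$, enumerate $\alpha$ as $\{\beta^\alpha_j:j<\omega\}$ and set
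$$f_\alpha(n^2+j)=w_{\beta^\alpha_j}(n)(n^2+j)\qquad(n<\omega,\ 0\le j\le2n).$$
Given $g$, take $\beta$ as above. If $\alpha>\beta$ is infinite, then $\beta=\beta^\alpha_j$ for some $j$, and $f_\alpha(n^2+j)=g(n^2+j)$ for infinitely many $n$. So $f_\alpha$ avoids $g$ for only countably many $\alpha$. ∎

**Proof of Theorem B.**

(i)⇒(ii). Represent the compactum as a uniform set and take a marked family $(x_\alpha)_{\alpha<\lambda}$. Apply $E(\lambda,\kappa)$ to the functions $f_{x_\alpha}$ of Lemma 3.1. This gives a good set of size $\kappa$, and (2) applies.

(i)⇒(iv), for $\lambda=\omega_n$ with $n\ge2$. Apply Lemma 4.1 to a marked family of length $\lambda$, and then argue in the same way.

The implications (iv)⇒(ii) and (ii)⇒(iii) are immediate.

(iii)⇒(i). We use a partial Aleksandrov duplicate, as in [Ma, Example 4.7]. Let $(f_\alpha)_{\alpha<\lambda}$ be given. Let $A(\lambda)=\lambda\cup\{\infty\}$ be the one-point compactification of the discrete space $\lambda$, and put
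$$K=(Q\times\{\infty\})\cup\{(q_{f_\alpha},\alpha):\alpha<\lambda\}.$$
This is a closed subspace of the uniform Eberlein compactum $Q\times A(\lambda)$, and it has weight $\lambda$. By (iii), it has a closed weakly infinite-dimensional subspace $L$ of weight at least $\kappa$. Put
$$I=\{\alpha<\lambda:(q_{f_\alpha},\alpha)\in L\},\qquad Z=\{q\in Q:(q,\infty)\in L\}.$$
Then $Z$ is compact and weakly infinite-dimensional. Also $|I|\ge\kappa$, since $L\subseteq Q\times(I\cup\{\infty\})$.

For open $V\supseteq Z$, the set $L\setminus(V\times A(\lambda))$ is compact and discrete, hence finite. As $Z$ is a $G_\delta$ subset of $Q$, we have $q_{f_\alpha}\in Z$ for all but countably many $\alpha\in I$. By Lemma 4.2, all these $f_\alpha$ avoid a single $g$. This proves (i).

Finally, if $\kappa<\mathrm{non}(\mathcal M)$, then (ii) holds by Theorem A(a). If $\operatorname{cf}\lambda>\mathrm{cov}(\mathcal M)$, then (i) holds by (C). Lemma 4.3 completes the case $\kappa=\lambda=\omega_1$. ∎

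## 5. Proof of Theorem C

Assume
$$\mathrm{cov}(\mathcal M)=\omega_1,\qquad \mathfrak b=\mathfrak d=\mathfrak c=\omega_2,\qquad \mu^\omega\le\mu^+\ \text{ for all uncountable }\mu.$$
These statements hold after the countable support iteration of Laver forcing of length $\omega_2$ over a model of GCH. See [Bl, Section 11.7] for the cardinal invariants. This forcing has size $\omega_2$ and is $\omega_2$-cc, so it preserves GCH at uncountable cardinals.

Let $K\subseteq c_0(\Gamma)$ be compact. We first observe:

> $(*)$ For every infinite regular $\theta$, every family $(z_i)_{i<\theta}$ in $K$ has a good set of size $\theta$.

For $\theta=\omega$, take a convergent subsequence. For $\theta=\omega_1$, use Corollary 3.2(b). For $\theta=\omega_2$, use Lemma 4.1, Lemma 3.1 and (C). For $\theta>\omega_2$, use Corollary 3.2(c).

Let $\kappa=w(K)$. If $K$ is finite there is nothing to prove. If $\kappa=\omega$, take a nontrivial convergent sequence with its limit. Otherwise fix a marked family $(x_\alpha)_{\alpha<\kappa}$. If $\kappa$ is regular, then $(*)$ and (2) finish the proof.

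Suppose that $\kappa$ is singular, and let $\theta=\operatorname{cf}\kappa$. By our cardinal arithmetic, we can choose an increasing sequence $\kappa_i=(\mu_i^\omega)^+<\kappa$, $i<\theta$, cofinal in $\kappa$, where
$$\mu_i\ge\omega_1+\theta+\sup_{j<i}\kappa_j.$$

Each $\kappa_i$ is regular and satisfies $\nu^\omega<\kappa_i$ for all $\nu<\kappa_i$. So the $\Delta$-system lemma for countable sets [Ku, Theorem II.1.6] gives $I_i\subseteq\kappa$ of size $\kappa_i$ such that the supports of the $x_\alpha$, $\alpha\in I_i$, form a $\Delta$-system with a countable root $R_i$. Since $\kappa_i>\mathfrak c$, we may assume that these points agree on $R_i$.

Let $z_i$ have their common values on $R_i$ and vanish elsewhere. It is the limit of any sequence of points $x_\alpha$ with distinct indices from $I_i$, so $z_i\in K$.

Put $R=\bigcup_{i<\theta}R_i$. By recursively discarding at most $\mu_i$ indices from $I_i$, we may assume that all the sets
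$$P_\alpha=\operatorname{supp}x_\alpha\setminus R_i\qquad(i<\theta,\ \alpha\in I_i)$$
are nonempty, pairwise disjoint, and disjoint from $R$.

By $(*)$, there is $J\subseteq\theta$ of size $\theta$ such that $Z=\overline{\{z_i:i\in J\}}$ is zero-dimensional. The set $I=\bigcup_{i\in J}I_i$ has size $\kappa$. We show that it is good.

Let $y\in L_I$. Suppose first that $y(\gamma)\ne0$ for some $\gamma\notin R$. Exactly one $x_\alpha$, $\alpha\in I$, is nonzero at $\gamma$. So $y=x_\alpha$, and $y$ is isolated in $L_I$.

Otherwise $y$ is fixed by the continuous map that sets all coordinates outside $R$ to zero. This map sends $x_\alpha$ to $z_i$ for $\alpha\in I_i$, so $y\in Z$.

Thus every nonisolated point of the compactum $L_I$ lies in $Z$. It follows that $L_I$ has no nondegenerate connected subset, and hence is zero-dimensional. By (2), its weight is $\kappa$. ∎

## 6. Proof of Theorem D

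A *set mapping* on a set $X$ is a function $F:[X]^{<\omega}\to[X]^{<\omega}$. For finite $B\subseteq A\subseteq X$, say that $B$ is *$F$-closed in $A$* if $F(B)\cap A\subseteq B$. Define
$$N(n,\kappa)=\min_F\ \max_{A\in[\kappa]^{\le n}}\ \big|\{B\subseteq A:B\ne\emptyset,\ B\text{ is }F\text{-closed in }A\}\big|,$$
where $F$ ranges over the set mappings on $\kappa$. Clearly $N(n,\kappa)\le2^n-1$.

**Proposition 6.1.** *For all $n\ge1$ and infinite $\kappa$, we have $k(n,\kappa)=N(n,\kappa)$.*

*Proof.* Write $N=N(n,\kappa)$.

*Upper bound.* Let $K\subseteq\sigma_n(\Gamma)$ be nonempty and compact, and let $\varphi:K\to L$ be a continuous surjection with $w(L)\le\kappa$. Choose one preimage of each point of a dense subset of $L$ of size at most $\kappa$, and replace $K$ by the closure of these preimages. We may then assume $\Gamma=\kappa$. The space $L$ is a continuous image of a scattered compactum, so it is scattered and zero-dimensional.

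Let $F$ attain the minimum defining $N$. For $B\in K$, the set
$$V_B=\{A\in K:B\subseteq A,\ F(B)\cap A\subseteq B\}$$
is an open neighbourhood of $B$. Let $y_0=\varphi(\emptyset)$ if $\emptyset\in K$, and let $y_0\in L$ be arbitrary otherwise. Since $\varphi$ is a closed map, each $y\ne y_0$ has a clopen neighbourhood $O_y$ such that:

* $y_0\notin O_y$;
* every other point of $O_y$ has smaller Cantor–Bendixson rank than $y$;
* $\varphi^{-1}(O_y)\subseteq\bigcup\{V_B:\varphi(B)=y\}$.

By the first two properties, the continuous map $z\mapsto\{y:z\in O_y\}$ from $L$ to $2^{L\setminus\{y_0\}}$ is injective. By the third, if $\varphi(A)\in O_y$, then $y=\varphi(B)$ for some $B\in K$ that is $F$-closed in $A$. This $B$ is nonempty because $y\ne y_0$. So each point of $L$ lies in at most $N$ of the sets $O_y$, and $L\in\mathcal{EC}_N$.

*Lower bound.* Identify $n$ with $\{0,\dots,n-1\}$, and put $q=2^{2^n}$. Let $C$ be the finite set of all colourings of the nonempty subsets of $n$ with $q$ colours. Let $P$ be the set of partial functions from $n$ to $\kappa$. It is a closed subspace of $\sigma_n(n\times\kappa)$. The space
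$$K=\{p\times\{s\}:p\in P,\ s\in C\}\subseteq\sigma_n(n\times\kappa\times C)$$
is a finite union of copies of $P$ that meet only at $\emptyset$. So $K\in\mathcal{EC}_n$.

For $p\in P$ and $s\in C$, put
$$[p,s]=\{(p\restriction I,\,s(I)):\emptyset\ne I\subseteq\operatorname{dom}p\}\in 2^{P\times q}.$$
A pair $(r,j)$ belongs to $[p,s]$ exactly when $\emptyset\ne r\subseteq p$ and $s(\operatorname{dom}r)=j$. For fixed $s$, this is a clopen condition on $p$. Also $[\emptyset,s]=\emptyset$ for every $s$. Hence $p\times\{s\}\mapsto[p,s]$ is a well-defined continuous map on $K$. Its image $L$ has weight at most $\kappa$.

Let $\psi:L\to\sigma_k(\Lambda)$ be an embedding. We show that $k\ge N$, and for this we may assume $k<2^n$.

For each $p$ and $s$, the set $\{p'\in P:\psi[p,s]\subseteq\psi[p',s]\}$ is a neighbourhood of $p$. So there is a finite $H(p,s)\subseteq\kappa$ such that
$$p\subseteq p'\ \text{ and }\ \operatorname{ran}(p'\setminus p)\cap H(p,s)=\emptyset\quad\Longrightarrow\quad\psi[p,s]\subseteq\psi[p',s].$$
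Define a set mapping on $\kappa$ by
$$F(B)=\bigcup\{H(p,s):p\in P,\ \operatorname{ran}p=B,\ s\in C\}.$$
There is $A\in[\kappa]^{\le n}$ with at least $N$ nonempty $F$-closed subsets. Choose an injective $p\in P$ with range $A$. Let $I_1,\dots,I_N$ be the preimages under $p$ of $N$ such subsets, listed in order of nondecreasing size. Then
$$\psi[p\restriction I_j,s]\subseteq\psi[p,s]\qquad(1\le j\le N,\ s\in C). \tag{4}$$

By induction on $j\le N$, we find $s_j\in C$ such that
$$U_j=\bigcup_{1\le i\le j}\psi[p\restriction I_i,s_j]$$
has at least $j$ elements. Start with any $s_0$.

Given $s_{j-1}$, consider the $q$ colourings $s$ that agree with it except possibly at $I_j$. For $i<j$ we have $I_j\not\subseteq I_i$, so $[p\restriction I_i,s]=[p\restriction I_i,s_{j-1}]$. On the other hand, the $q$ points $[p\restriction I_j,s]$ are distinct, and so are their images under $\psi$. By (4), $|U_{j-1}|\le k<2^n$, so $U_{j-1}$ has fewer than $q$ subsets. Hence one of these images is not contained in $U_{j-1}$. Let $s_j$ be the corresponding colouring.

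Finally, (4) gives $k\ge|U_N|\ge N$. ∎

It remains to estimate $N(n,\omega_m)$.

**Lemma 6.2.** *If $|X|\le\omega_m$, there is a set mapping $F$ on $X$ such that every $r$-element set has at most $\sum_{j=0}^{m+1}\binom rj$ $F$-closed subsets. Moreover, at most $\sum_{j=1}^{m+1}\binom rj$ of them are nonempty.*

*Proof.* We start the induction at $m=-1$, where $X$ is taken to be finite and only the first bound is asserted. The constant mapping $F(B)=X$ works, since the only $F$-closed subset of $A$ is $A$ itself.

Let $m\ge0$. Well-order $X$ in type at most $\omega_m$. For each $\beta\in X$, the inductive hypothesis gives a set mapping $F_\beta$ on the set $X_\beta$ of predecessors of $\beta$. Put $F(\emptyset)=\emptyset$, and
$$F(B)=F_\beta(B\setminus\{\beta\})\qquad\text{if }\beta=\max B.$$

Suppose that $B$ is $F$-closed in an $r$-element set $A$, and that $\beta=\max B$ is the $i$th element of $A$. Then $B\setminus\{\beta\}$ is $F_\beta$-closed in the $(i-1)$-element set $A\cap X_\beta$. So the number of nonempty $F$-closed subsets of $A$ is at most
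$$\sum_{i=1}^r\sum_{j=0}^m\binom{i-1}j=\sum_{j=1}^{m+1}\binom rj.$$
Adding the empty set gives the first bound. ∎

The next lemma is a version of the proof of Kuratowski's free set theorem. Compare the use of order dimension in [GW].

**Lemma 6.3.** *Let $F$ be a set mapping on $\omega_m$, and let $<_0,\dots,<_m$ be linear orders on $n$. There are distinct $a_0,\dots,a_{n-1}\in\omega_m$ such that $\{a_i:i\in I\}$ is $F$-closed in $\{a_i:i<n\}$ whenever $I=\bigcap_{r\le m}I_r$, with each $I_r$ an initial segment of $<_r$.*

*Proof.* Start with pairwise disjoint sets $X_i\subseteq\omega_m$, $i<n$, of size $\omega_m$. We shrink them in rounds $r=m,m-1,\dots,0$. At the start of round $r$, each has size $\omega_r$.

In round $r$, treat the indices in the order $<_r$. Shrink $X_i$ to a set of size $\omega_{r-1}$, or to a singleton if $r=0$, that misses $F(B)$ for every finite $B\subseteq\bigcup_{j<_ri}X_j$. This is possible because these $X_j$ have already been shrunk in this round, so fewer than $\omega_r$ points are forbidden.

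At the end, write $X_i=\{a_i\}$. If $I$ is as in the statement and $i\notin I$, there is $r$ such that every member of $I$ is $<_r$-below $i$. Round $r$ ensures that $a_i\notin F(\{a_j:j\in I\})$. ∎

**Proof of Theorem D.** Proposition 6.1 gives $k(n,\kappa)\le2^n-1$ for every $\kappa$. With Lemma 6.2, it gives
$$k(n,\omega_m)\le\sum_{j=1}^{m+1}\binom nj,$$
which is less than $2^n-1$ when $m<n-1$.

For the lower bound, split $n$ into $m+1$ blocks of sizes $n_r\ge\lfloor n/(m+1)\rfloor$, $r\le m$. Let $<_r$ place block $r$, in its natural order, above all other elements. Every set that meets each block in an initial segment of that block has the form required in Lemma 6.3. Therefore
$$k(n,\omega_m)=N(n,\omega_m)\ge\prod_{r\le m}(n_r+1)-1.$$
This proves the stated lower bound. For $m=n-1$ it equals $2^n-1$. Since $k(n,\kappa)$ is nondecreasing in $\kappa$, we conclude that $k(n,\kappa)=2^n-1$ exactly when $\kappa\ge\omega_{n-1}$. In particular, $k(n)=2^n-1$.

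For $m=1$, apply Lemma 6.3 to the natural order on $n$ and its reverse. Each of the $n(n+1)/2$ nonempty intervals is an intersection of initial segments of these two orders. This matches the upper bound $n+\binom n2$, so $k(n,\omega_1)=n(n+1)/2$. ∎

## References

Result numbers in [Ma] and [MPZ] refer to the arXiv versions.

[BJ] T. Bartoszyński and H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.

[Bl] A. Blass, Combinatorial cardinal characteristics of the continuum, in *Handbook of Set Theory*, Springer, 2010.

[BMRZ] T. Banakh, M. Morayne, R. Rałowski and S. Żeberski, Topologically invariant σ-ideals on the Hilbert cube, arXiv:1302.5658.

[Gu] O. Guzmán González, The onto mapping of Sierpinski and nonmeager sets, *J. Symbolic Logic* 82 (2017).

[GW] P. Gillibert and F. Wehrung, An infinite combinatorial statement with a poset parameter, *Combinatorica* 31 (2011).

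[JS] H. Judah and S. Shelah, Killing Luzin and Sierpiński sets, *Proc. Amer. Math. Soc.* 120 (1994).

[Ko] P. Koszmider, On the problem of compact totally disconnected reflection of nonmetrizability, *Topology Appl.* 213 (2016), 154–166.

[Ku] K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.

[Ma] W. Marciszewski, On two problems concerning Eberlein compacta, *Rev. R. Acad. Cienc. Exactas Fís. Nat. Ser. A Mat.* 115 (2021); arXiv:2103.03153.

[MPZ] W. Marciszewski, G. Plebanek and K. Zakrzewski, Digging into the classes of κ-Corson compact spaces, arXiv:2107.02513.

[Pl] G. Plebanek, Musing on Kunen's compact L-space, arXiv:2012.01849.

[Za] J. Zapletal, Dimension theory and forcing, *Topology Appl.* 167 (2014).
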